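\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\DD}{\mathbb D}
\newcommand{\Lt}{{L^2(\RR)}}
\newcommand{\Ga}{{\mathcal G}(g,\Lambda)}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\sloppy
\title{A converse to the Seip--Wallst\'en interpolation theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

This note is about the Riesz sequence property of the Gabor system
\[
\Ga=\{\pi(\lambda)g\}_{\lambda\in\Lambda},\qquad
\pi(x,\xi)g(t)=e^{2\pi i\xi t}g(t-x),
\]
where $g\in\Lt$ and $\Lambda\subset\RR^2$ is an arbitrary separated set. Thus we ask
whether there are constants $0<A\le B<\infty$ such that
\begin{equation}\label{riesz}
A\sum_{\lambda\in\Lambda}|c_\lambda|^2\le
\Big\|\sum_{\lambda\in\Lambda}c_\lambda\pi(\lambda)g\Big\|^2\le
B\sum_{\lambda\in\Lambda}|c_\lambda|^2
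\end{equation}
for all finitely supported sequences $\{c_\lambda\}$.

For $g(t)=e^{-\pi t^2}$ density gives the whole answer. By the theorems of Seip and
Wallst\'en \cite{S,SW}, inequality \eqref{riesz} holds exactly when the upper density of
$\Lambda$ is less than one. This condition remains necessary for all windows in the
Feichtinger algebra \cite{GOR}. On rectangular lattices it is also sufficient for many
other windows. For the hyperbolic secant and, more generally, for continuous integrable
totally positive functions this follows by duality from \cite{JS,DGLST}. Is there a
non-Gaussian window for which the condition is sufficient on \emph{all} separated sets?
For frames, Belov and Mironov \cite{BM} have recently answered the corresponding question
in the negative, in the class of windows with continuous Zak transform. The duality
between frames and Riesz sequences is confined to lattices, so their theorem leaves the
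question about \eqref{riesz} open. We settle it for the same class of windows.

A periodic set fails to give a frame as soon as one quasi-periodic short-time Fourier
transform vanishes on it. In \cite{BM} such sets of density greater than one are obtained
from a zero of negative index and the argument principle, and we borrow this construction
in Step 2 below. To violate \eqref{riesz} at a density less than one we need \emph{two}
independent functions with many common zeros, and the argument principle does not provide
them. We derive them from the non-planarity of the torus, by means of the van Kampen
obstruction \cite{K}. The idea of applying such an obstruction to a determinant comes from
the work of Schoenberg and Yang \cite{SY} and Henderson and Ummel \cite{HU} on complex
Haar systems. Taken alone, it applies to the Gaussian as well and yields only sets of
density one. Our main task is to make two determinants vanish at the same time.

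\medskip

Three definitions are needed to state the result.

{\bf Definition 1.} A set $\Lambda\subset\RR^2$ is {\em separated} if the distances between
its distinct points are bounded away from zero. Its {\em upper density} is
\[
D^+(\Lambda)=\limsup_{R\to\infty}\ \sup_{z\in\RR^2}
\frac{\#(\Lambda\cap(z+[0,R]^2))}{R^2}.
\]
We call $\Lambda$ {\em periodic} if it is a finite union of translates of a lattice
$\Gamma\subset\ZZ^2$ of finite index. A union of $J$ distinct translates is separated and
has density $J/[\ZZ^2:\Gamma]$.

\medskip

{\bf Definition 2.} A {\em Gaussian} is a function $Ce^{-at^2+bt}$ with $a,b,C\in\CC$,
$\Re a>0$, $C\ne0$.

A nonzero $g\in\Lt$ is a Gaussian if and only if the distributions $g$, $tg$, $g'$ are
linearly dependent. Indeed, $g$ and $tg$ are always independent, so a dependence is an
equation $g'=(b-2at)g$.

\medskip

{\bf Definition 3.} The {\em Zak transform} of $g\in\Lt$ is
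\[
Zg(t,\omega)=\sum_{k\in\ZZ}g(t+k)e^{-2\pi ik\omega}.
\]
It is a unitary map from $\Lt$ onto $L^2([0,1]^2)$, and
$Zg(t+m,\omega+n)=e^{2\pi im\omega}Zg(t,\omega)$ for $m,n\in\ZZ$. The function $Zg$ is
continuous on $\RR^2$ whenever $g$ is continuous and $\sum_k\max_{[k,k+1]}|g|<\infty$, in
particular for all $g$ in the Feichtinger algebra. These facts can be found in \cite{G}.

\medskip

{\bf Theorem} {\em Let $g\in\Lt$ be a nonzero window with continuous Zak transform. Then
each of the three assertions below implies the other two:

1) $\Ga$ is a Riesz sequence for every periodic set $\Lambda$ with $D^+(\Lambda)<1$;

2) $g$ is a Gaussian;

3) for separated $\Lambda$, the system $\Ga$ is a Riesz sequence if and only if
$D^+(\Lambda)<1$.}

\medskip

{\em Proof 1) $\Rightarrow$ 2).} We assume that 1) holds and that $g$ is not a Gaussian,
and arrive at a contradiction in six steps. A point $z=(x,\xi)$ is identified with
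$x+i\xi$.

\medskip

{\em Step 1. Reduction to finite matrices.} For $s=(t,\omega)$ and $z=(x,\xi)$ put
\[
e_s(z)=Z(\pi(z)g)(s)=e^{2\pi i\xi t}\,Zg(t-x,\omega-\xi).
\]
This function is continuous in $(s,z)$. For $\gamma=(m,n)\in\ZZ^2$ let
$\chi_\gamma(s)=e^{2\pi i(nt-m\omega)}$. The quasi-periodicity of the Zak transform gives
\begin{align}
e_s(z+\gamma)&=e^{2\pi im\xi}\,\chi_\gamma(s)\,e_s(z),\label{qz}\\
e_{s+\gamma}(z)&=e^{2\pi im\omega}\,e_s(z),\label{qs}
\end{align}
and also $Z(\pi(\gamma)\varphi)=\chi_\gamma Z\varphi$ for every $\varphi\in\Lt$. Given a
lattice $\Gamma\subset\ZZ^2$, let
$\Gamma^\perp=\{s:\chi_\gamma(s)=1\text{ for all }\gamma\in\Gamma\}$. Assertion 1) will be
used only through the following consequence.

\smallskip

$(*)$ {\em If $w_1,\dots,w_J$ are distinct modulo $\Gamma$ and $J<[\ZZ^2:\Gamma]$, then the
functions $s\mapsto e_s(w_j)$ are linearly independent on every coset
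$s_0+\Gamma^\perp$.}

\smallskip

Indeed, suppose that $\sum_jc_je_s(w_j)=0$ on $s_0+\Gamma^\perp$, where $\sum_j|c_j|^2=1$,
and let $\varphi=\sum_jc_j\pi(w_j)g$. Then $|Z\varphi|$ is continuous, $\ZZ^2$-periodic, and
vanishes on $s_0+\Gamma^\perp$. Take a basis $\gamma_1,\gamma_2$ of $\Gamma$, a positive
integer $R$, and put
\[
U(s)=\frac1R\sum_{0\le k_1,k_2<R}\chi_{k_1\gamma_1+k_2\gamma_2}(s-s_0)
=\sum_{\gamma\in\Gamma}u_\gamma\chi_\gamma(s).
\]
We have $\sum|u_\gamma|^2=1$, and $|U|^2$ is a Fej\'er kernel, which concentrates at
$s_0+\Gamma^\perp$ as $R\to\infty$. Hence
\[
\Big\|\sum_{\gamma,j}u_\gamma c_j\,\pi(\gamma)\pi(w_j)g\Big\|^2
=\int_{[0,1]^2}|U|^2|Z\varphi|^2\,ds\to0 .
\]
Since $\pi(\gamma)\pi(w_j)$ is a unimodular multiple of $\pi(w_j+\gamma)$, the lower bound
in \eqref{riesz} fails for $\Lambda=\bigcup_j(w_j+\Gamma)$, contrary to 1). This proves
$(*)$.

For a positive integer $L$ let
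\[
Q_L=L^{-1}\ZZ^2\cap[0,1)^2,\qquad E_L=\operatorname{span}\{e_s: s\in Q_L\}.
\]
The functions in $E_L$ are bounded and continuous, $E_L\subset E_{kL}$ for $k=1,2,\dots$,
and by \eqref{qz}
\begin{equation}\label{qF}
F(z+\gamma)=e^{2\pi im\xi}F(z),\qquad F\in E_L,\quad \gamma=(m,n)\in L\ZZ^2 .
\end{equation}

\medskip

{\em Step 2. A function with a surplus of zeros.} Here we follow \cite{BM}. We claim that
there are a closed disc $\DD=\{|z|\le r\}$ with $0<r<1/2$, a positive integer $L_0$, and
$F\in E_{L_0}$ such that
\begin{equation}\label{neg}
|F(z)-\bar z|<r/2\quad\text{for }|z|=r,
\end{equation}
and $F$ has at least $L_0^2$ zeros outside $\DD+L_0\ZZ^2$ which are distinct modulo
$L_0\ZZ^2$.

For $\psi\in C_c^\infty(\RR)$ consider the smooth function
\[
H(z)=\langle\pi(z)g,\bar\psi\rangle=\int_\RR g(t)e^{2\pi i\xi(t+x)}\psi(t+x)\,dt .
\]
At the origin
\[
H=\int g\psi,\qquad \partial_xH=\int g\psi',\qquad
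\partial_\xi H=2\pi i\int tg\psi .
\]
Since $g$ is not a Gaussian, these three functionals of $\psi$ are linearly independent,
and we can give them the values $0,1,-i$. Then $H(z)=\bar z+o(|z|)$, so $H$ satisfies
\eqref{neg} for some small $r$. On the other hand,
$H(z)=\int_{[0,1]^2}e_s(z)\overline{Z\bar\psi(s)}\,ds$, and the integrand is continuous.
The Riemann sums over $Q_{L_0}$ belong to $E_{L_0}$ and tend to $H$ uniformly on $\DD$ as
$L_0\to\infty$. Thus for every large $L_0$ some $F\in E_{L_0}$ satisfies \eqref{neg}. We
also have $|e_s(z)|=|Zg(s-z)|$, where $|Zg|$ is $\ZZ^2$-periodic and positive on an open
set. We may therefore take $L_0$ so large that the functions in $E_{L_0}$ have no common
zero.

If $F$ has infinitely many zeros modulo $L_0\ZZ^2$ outside $\DD+L_0\ZZ^2$, the claim is
proved. Otherwise choose a translate of $[0,L_0]^2$ which contains $\DD$ in its interior
and has no zeros of $F$ on its boundary. By \eqref{qF} the winding number of $F$ along this
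boundary is $L_0^2$, and by \eqref{neg} its winding number along $\partial\DD$ is $-1$.
Hence the indices $k_j$ of the zeros $w_j$ lying in the square outside $\DD$ satisfy
$\sum_jk_j=L_0^2+1$.

Take $G\in E_{L_0}$ which vanishes at none of the $w_j$. If $k_j\ne0$, then on a small disc
centred at $w_j$ we can write $F/G=h^{|k_j|}$, where $h$ is continuous and has winding
number $\pm1$ along the boundary. The range of $h$ contains a neighbourhood of zero, so for
small $\varepsilon>0$ it contains all the $|k_j|$-th roots of $\varepsilon$. Consequently
$F-\varepsilon G$ has at least $|k_j|$ distinct zeros in this disc. For small $\varepsilon$
it also satisfies \eqref{neg}, and we take it as the new $F$. From now on $r$, $L_0$ and
$F$ are fixed.

\medskip

{\em Step 3. Peak functions.} Put $\ell=2L_0$. Among the zeros of $F$ outside
$\DD+L_0\ZZ^2$ choose $\ell^2-2$ points distinct modulo $\ell\ZZ^2$. Denote this set by
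$P_0$, and let $P=P_0+\ell\ZZ^2$. Then $F=0$ on $P$. Choose $z_*$ so that the net of lines
\[
\mathcal N=z_*+\big((\ell\ZZ\times\RR)\cup(\RR\times\ell\ZZ)\big)
\]
does not meet $P$. For each $L=k\ell$, $k=1,2,\dots$, we construct a continuous kernel
$K_L(z,p)$ with the following properties.

\smallskip

(a) The function $K_L(\cdot,p)$ belongs to $E_L$ and vanishes on $P$. A shift of $p$ by an
element of $L\ZZ^2$ multiplies it by a unimodular constant.

(b) $K_L(p,p)\ge c$ for $p\in\mathcal N$, where $c>0$ does not depend on $L$.

(c) For every $\delta>0$,
\[
\sup\{|K_L(z,p)|:\ \dist(z-p,L\ZZ^2)\ge\delta L\}\to0,\qquad L\to\infty .
\]

Let $v_s(z)=(e_{s+\rho}(z))_{\rho\in Q_\ell}\in\CC^{\ell^2}$. By $(*)$ with
$\Gamma=\ell\ZZ^2$ and by \eqref{qs}, the $\ell^2-1$ vectors $v_s(w)$, $w\in P_0\cup\{p\}$,
are linearly independent for all $s\in\RR^2$ and $p\notin P$. In particular, the orthogonal
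projection $\Pi_s$ onto $\{v_s(w):w\in P_0\}^\perp$ depends continuously on $s$. The
function
\[
\kappa_s(z,p)=\langle\Pi_sv_s(z),v_s(p)\rangle
\]
is therefore continuous in $(s,z,p)$, and $\kappa_s(p,p)>0$ for $p\notin P$. By \eqref{qs},
a shift of $s$ by an element of $\ell^{-1}\ZZ^2$ acts on $v_s(z)$ as a unitary matrix
independent of $z$. Hence $\kappa_s$ is $\ell^{-1}\ZZ^2$-periodic in $s$. By \eqref{qz},
\begin{equation}\label{kappa}
\kappa_s(z+\gamma,p+\gamma')=\theta\,\chi_{\gamma-\gamma'}(s)\,\kappa_s(z,p),
\qquad\gamma,\gamma'\in\ell\ZZ^2,
\end{equation}
where $|\theta|=1$ and $\theta$ does not depend on $s$. For $\gamma=0$ it does not depend
on $z$ either. Define
\[
K_L(z,p)=\frac1{k^2}\sum_{s\in L^{-1}\ZZ^2\cap[0,1/\ell)^2}\kappa_s(z,p).
\]
Property (a) follows from the definition and \eqref{kappa}. Property (b) follows by
compactness, because $\kappa_s(p,p)$ is periodic in both $s$ and $p$.

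To prove (c), write $z=z_0+\gamma$, $p=p_0+\gamma'$ with $z_0,p_0\in[0,\ell]^2$ and
$\gamma,\gamma'\in\ell\ZZ^2$, and put $\eta=\gamma-\gamma'$. Let $\tau$ be $(1/L,0)$ or
$(0,1/L)$. We apply \eqref{kappa} and shift the summation variable by $\tau$. As
$\chi_\eta(s)$ and $\kappa_s$ are $\ell^{-1}\ZZ^2$-periodic, we get
\[
|\chi_\eta(\tau)-1|\,|K_L(z,p)|\le
\sup_s|\kappa_{s+\tau}(z_0,p_0)-\kappa_s(z_0,p_0)| .
\]
The right-hand side tends to zero as $L\to\infty$, uniformly in $z_0,p_0$. If
$\dist(z-p,L\ZZ^2)\ge\delta L$ and $L$ is large, then $\dist(\eta/L,\ZZ^2)\ge\delta/2$, and
so $|\chi_\eta(\tau)-1|\ge\delta$ for one of the two choices of $\tau$. This gives (c).

\medskip

{\em Step 4. Two zeros moving along a non-planar graph.} We first draw the graph $K_{3,3}$
on the torus $\RR^2/\ZZ^2$. Its vertices are $(j/6,0)$, $j=0,\dots,5$. Six of its edges are
the arcs into which they divide the circle $\xi=0$. The other three are the broken lines
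through the points
\[
\Big(\frac j6,0\Big),\quad\Big(\frac j6,\frac{3-j}6\Big),\quad
\Big(\frac{j+3}6,\frac{3-j}6\Big),\quad\Big(\frac{j+3}6,1\Big),\qquad j=0,1,2.
\]
These lines are pairwise disjoint, so we obtain an embedded hexagon with its three main
diagonals. Call this graph $X_0$. Fix $\delta>0$ such that any two disjoint closed edges of
$X_0$ are at distance at least $\delta$, and the $2\delta$-neighbourhood of $X_0$ has area
at most $1/2$.

Let $L=k\ell$, where $k$ is a large multiple of $6$, and let $N=L^2$. On the torus
$T=\RR^2/L\ZZ^2$ consider the graph $X=z_*+LX_0$. It lies in the image of $\mathcal N$. Put
\[
M=\{(p,q)\in X\times X:\ p\text{ and }q\text{ lie on disjoint closed edges}\}.
\]
The torus $T$ contains $4k^2$ disjoint discs $\gamma+\DD$, $\gamma\in L_0\ZZ^2$, each at
the centre of its own square of side $L_0$. For large $k$, if a disc is closer than
$\delta L$ to $X$, then its square lies in the $2\delta L$-neighbourhood of $X$. This
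happens for at most $2k^2$ discs. So we can select
\[
\nu=2k^2-2
\]
discs $\gamma_j+\DD$, $\gamma_j=(m_j,n_j)\in L_0\ZZ^2$, at distance at least $\delta L$
from $X$. The set $P$ has $k^2(\ell^2-2)=N-2k^2$ points modulo $L\ZZ^2$. Let $P_L$ be a set
of their representatives. For every $(p,q)\in M$ and
$\zeta=(\zeta_1,\dots,\zeta_\nu)\in\DD^\nu$ the list
\begin{equation}\label{list}
p,\quad q,\quad\gamma_1+\zeta_1,\ \dots,\ \gamma_\nu+\zeta_\nu,\quad w\ \ (w\in P_L)
\end{equation}
consists of exactly $N$ distinct points of $T$.

For $(p,q)\in M$ we lift $p,q$ to the plane and set
\[
F_{p,q}=F-\alpha K_L(\cdot,p)-\beta K_L(\cdot,q),
\]
where $\alpha,\beta$ are determined by $F_{p,q}(p)=F_{p,q}(q)=0$. By (b) and (c), the matrix
of this linear system has diagonal entries at least $c$, while its other two entries tend
to zero as $k\to\infty$, uniformly on $M$. Since $F$ is bounded, for large $k$ the solution
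exists, is unique, and is bounded uniformly in $p,q,k$. By (a) and \eqref{qF}, the function
$F_{p,q}$ belongs to $E_L$, vanishes on $P$, and does not depend on the lifts. It depends
continuously on $(p,q)\in M$, and $F_{p,q}=F_{q,p}$.

Using (c) once more, we fix $k$ so large that $|F_{p,q}-F|<r/2$ on all the selected discs,
for all $(p,q)\in M$. Put
\[
\Phi_j(p,q,\zeta)=e^{-2\pi im_j\Im\zeta_j}F_{p,q}(\gamma_j+\zeta_j),\qquad j=1,\dots,\nu .
\]
From \eqref{qF} and \eqref{neg} we obtain
\begin{equation}\label{bdry}
|\Phi_j(p,q,\zeta)-\bar\zeta_j|<r\quad\text{whenever }|\zeta_j|=r .
\end{equation}
In particular, $F_{p,q}$ is never the zero function.

\medskip

{\em Step 5. The second determinant.} Let $Q'=Q_L+(\frac1{2L},0)$ and
$u(z)=(e_s(z))_{s\in Q'}\in\CC^N$. By \eqref{qz},
\[
u(z+\gamma)=(-1)^{n/L}e^{2\pi im\xi}\,u(z),\qquad\gamma=(m,n)\in L\ZZ^2 .
\]
Thus the coordinates of $u$ are sections of one complex line bundle over $T$. Over a graph
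every such bundle is trivial. Hence, after multiplication by a continuous nonvanishing
scalar function on the preimage of $X$ in the plane, $u$ becomes a continuous map
$\tilde u:X\to\CC^N$. On $M\times\DD^\nu$ define
\[
\Delta(p,q,\zeta)=\det\big(\tilde u(p),\ \tilde u(q),\ u(\gamma_1+\zeta_1),\dots,
u(\gamma_\nu+\zeta_\nu),\ (u(w))_{w\in P_L}\big).
\]
This function is continuous, and $\Delta(q,p,\zeta)=-\Delta(p,q,\zeta)$. We claim that
{\em $\Delta,\Phi_1,\dots,\Phi_\nu$ have a common zero.}

The space $M$ is a closed surface. Indeed, it is made of $36$ squares, the products of
disjoint edges. Every side belongs to exactly two squares, and the squares around every
vertex form a single cycle, of length $4$ or $6$. The involution $\iota(p,q)=(q,p)$ has no
fixed points, so $Y=(M/\iota)\times\DD^\nu$ is a compact manifold of dimension $2\nu+2$.
Its boundary consists of the points where $|\zeta_j|=r$ for some $j$.

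Consider the continuous maps $M\times\DD^\nu\to\CC^{\nu+1}$ whose first component is odd
under $\iota$ and whose other components are even. They are the sections of a real vector
bundle of rank $2\nu+2$ over $Y$. A section without zeros on $\partial Y$ has an Euler
number modulo $2$, namely the parity of the number of zeros of a nearby section in general
position. This number is preserved by homotopies which have no zeros on $\partial Y$.

Let $f:X\to\CC$ be the usual piecewise linear drawing of $K_{3,3}$ in the plane with a
single crossing, at which two disjoint edges meet transversally. Compare the sections
\[
\sigma_0=\big(f(p)-f(q),\bar\zeta_1,\dots,\bar\zeta_\nu\big),\qquad
\sigma_1=(\Delta,\Phi_1,\dots,\Phi_\nu).
\]
The section $\sigma_0$ has exactly one zero in $Y$, and this zero is interior and
transversal. So its Euler number is $1$. By \eqref{bdry}, no convex combination of
$\sigma_0$ and $\sigma_1$ vanishes on $\partial Y$. Therefore the Euler number of
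$\sigma_1$ is $1$ as well, and $\sigma_1$ has a zero.

\medskip

{\em Step 6. Removing a point.} Take a zero $(p,q,\zeta)$ of $\sigma_1$, and let
$z_1,\dots,z_N\in\RR^2$ represent the points \eqref{list}. The nonzero function
$F_{p,q}\in E_L$ vanishes at all of them, so the $N\times N$ matrix
$(e_s(z_j))_{s\in Q_L,\,j\le N}$ is singular. The matrix $(e_s(z_j))_{s\in Q',\,j\le N}$ is
singular because $\Delta=0$. Hence there are nonzero vectors $a,b\in\CC^N$ with
\[
\sum_ja_je_s(z_j)=0\quad(s\in Q_L),\qquad\sum_jb_je_s(z_j)=0\quad(s\in Q').
\]
Let $\Gamma=L\ZZ\times2L\ZZ$. Then $[\ZZ^2:\Gamma]=2N$ and
$\Gamma^\perp=(Q_L\cup Q')+\ZZ^2$. Put $z_{N+j}=z_j+(0,L)$ for $j\le N$. The points
$z_1,\dots,z_{2N}$ are distinct modulo $\Gamma$, and by \eqref{qz}
\[
e_s(z_{N+j})=\begin{cases}\ \ e_s(z_j),& s\in Q_L;\\ -e_s(z_j),& s\in Q'.\end{cases}
\]
Together with \eqref{qs} this shows that both $c=(a,a)$ and $c=(b,-b)$ satisfy
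\[
\sum_{j=1}^{2N}c_je_s(z_j)=0,\qquad s\in\Gamma^\perp .
\]
These two vectors are linearly independent, so some nonzero combination of them has
$c_{2N}=0$. We have obtained a linear relation on $\Gamma^\perp$ which involves only $2N-1$
points. This contradicts $(*)$, and therefore $g$ is a Gaussian.

\medskip

{\em The implication 2) $\Rightarrow$ 3)} is the theorem of \cite{S,SW} when
$g(t)=e^{-\pi t^2}$. Up to a constant factor, any other Gaussian is obtained from this one
by a dilation, multiplication by a chirp, and a time-frequency shift. So, up to scalar
factors of constant modulus, $\Ga$ is unitarily equivalent to
$\mathcal G(e^{-\pi t^2},S\Lambda)$ for some $S\in SL(2,\RR)$, and such maps preserve
separation and upper density. {\em The implication 3) $\Rightarrow$ 1)} is obvious. \qed

\medskip

{\bf Remark} {\em Let $D(g)$ be the infimum of $D^+(\Lambda)$ over the separated sets for
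which \eqref{riesz} fails. We have shown that $D(g)<1$ for every non-Gaussian window with
continuous Zak transform. This number can be positive. For $g(t)=te^{-\pi t^2}$ it equals
$1/2$: the estimate from below follows from the multiple interpolation theorem of
\cite{BS}, and the estimate from above from the argument of Step 1 with
$\Gamma=\ZZ\times2\ZZ$, since $Zg$ vanishes on $\frac12\ZZ\times\ZZ$ (compare \cite{LN}).
We do not know whether $D(g)\le1/2$ for all non-Gaussian windows, nor whether the
continuity of $Zg$ can be omitted from the Theorem.

In $\RR^d$, $d\ge2$, no window with continuous Zak transform gives a Riesz sequence on all
lattices of density less than one, as follows by duality from \cite{DLT}. Thus among such
windows, in all dimensions, only the Gaussians of one variable obey the
Seip--Wallst\'en theorem.}

\end{document}
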